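\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[vmargin=2.5cm,hmargin=2.5cm]{geometry}
\usepackage{enumerate}

\newtheorem{Thm}{Theorem}
\newtheorem{Problem}{Problem}
\newtheorem{Con}{Conjecture}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{Prop}{Proposition}

\theoremstyle{remark}
\newtheorem{Example}{Example}

\title{Cyclotomic numerical semigroups whose depth has few prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent A numerical semigroup $S$ is {\it cyclotomic} if $\mathrm P_S(x)=(1-x)\sum_{s\in S}x^s$ is a product of cyclotomic polynomials $\Phi_d$; the least common multiple of the indices $d$ is its {\it depth}. Ciolan, Garc\'ia-S\'anchez and Moree conjectured that every such $S$ is a complete intersection. We prove this for all depths $p^aq^br^c$ with $p,q,r$ primes and $c\le 2$, whatever the embedding dimension and the multiplicities of the factors. We also prove it when each index $d$ has only two distinct prime factors.\\
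\indent In addition, we list the cyclotomic numerical semigroups of depth $p^aq^b$, of which there are $\binom{a+b-2}{a-1}$, and we show that $\mathrm P_S$ has at most double roots if the depth has three prime factors.
\end{abstract}
\maketitle

\section{Introduction}
Let $S$ be a \emph{numerical semigroup}, that is, an additively closed subset of $\mathbb N=\{0,1,2,\ldots\}$ which contains $0$ and omits only finitely many positive integers, called its \emph{gaps}. Its \emph{Hilbert series} and its \emph{semigroup polynomial} are
$$\mathrm H_S(x)=\sum_{s\in S}x^s\qquad\text{and}\qquad \mathrm P_S(x)=(1-x)\mathrm H_S(x).$$
The number $\mathrm e(S)$ of minimal generators of $S$ is its \emph{embedding dimension}, and $S$ is a \emph{complete intersection} if $\mathrm e(S)-1$ relations between these generators suffice to present it. One calls $S$ \emph{cyclotomic} if $\mathrm P_S$ is a product of cyclotomic polynomials $\Phi_d$. In that case the \emph{depth} of $S$ is the least common multiple of the indices $d$ that occur, and the \emph{height} of $S$ is the largest multiplicity of a factor.

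The last three notions are due to Ciolan, Garc\'ia-S\'anchez and Moree \cite{CGM}, who observed that complete intersections are cyclotomic and proposed the converse.

\begin{Con}[{\cite[Conjecture 1]{CGM}}]\label{conj}
Every cyclotomic numerical semigroup is a complete intersection.
\end{Con}

They showed that cyclotomic numerical semigroups are symmetric, which by a theorem of Herzog \cite{Herzog} settles the case $\mathrm e(S)\le 3$. The case $\mathrm e(S)=4$ was recently settled by Xing \cite{Xing} and, independently, by Niederdrenk \cite{Nie}. Borz\`i, Herrera-Poyatos and Moree \cite{BHM} proved the conjecture when $\mathrm P_S$ has at most two irreducible factors, and in \cite{CGHM} it is proved when two posets attached to $S$ are forests.

Problem 5 of \cite{CGM} asks for the cyclotomic numerical semigroups of given depth and height. Theorems 4 and 5 of that paper answer this, and thereby confirm Conjecture \ref{conj}, for height $1$ and the depths $pqr$ and $p^aq$. (Here and below $p,q,r$ are distinct primes.) Our main result extends this to a much larger set of depths and to all heights.

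\begin{Thm}\label{main}
Let $S$ be a cyclotomic numerical semigroup of depth $p^aq^br^c$, where $a,b\ge 0$ are arbitrary and $0\le c\le 2$. Then $S$ is a complete intersection.
\end{Thm}

Neither the embedding dimension nor the number of factors of $\mathrm P_S$ is bounded in Theorem \ref{main}; see Example \ref{binomial}. In the next result the number of primes dividing the depth is unrestricted as well.

\begin{Thm}\label{binary}
A numerical semigroup $S$ is a complete intersection if and only if
$$\mathrm P_S(x)=\prod_{i=1}^m\Phi_{p_iq_i}(x^{g_i})$$
for some $m\ge 0$, primes $p_i\ne q_i$ and positive integers $g_i$. In particular, a cyclotomic $S$ is a complete intersection if every $d$ with $\Phi_d\mid \mathrm P_S$ has at most two distinct prime factors.
\end{Thm}

When the depth involves two primes we solve the classification problem completely. By a \emph{Young diagram} we mean a finite set $\Lambda\subset\mathbb N^2$ that is downward closed in the componentwise order. We put
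$$S_\Lambda=\langle p^iq^j\colon (i,j)\in\mathbb N^2\setminus\Lambda\rangle.$$

\begin{Thm}\label{two}
Let $a,b\ge 1$. The map $\Lambda\mapsto S_\Lambda$ is a bijection from the Young diagrams with largest first coordinate $a-1$ and largest second coordinate $b-1$ onto the cyclotomic numerical semigroups of depth $p^aq^b$, and
\begin{equation}\label{young}
\mathrm P_{S_\Lambda}=\prod_{(i,j)\in\Lambda}\Phi_{p^{i+1}q^{j+1}}.
\end{equation}
Hence there are exactly $\binom{a+b-2}{a-1}$ such semigroups, all of height $1$.
\end{Thm}

For three primes and arbitrary exponents we determine which heights occur.

\begin{Thm}\label{height}
A cyclotomic numerical semigroup of depth $p^aq^br^c$ has height at most $2$, and this bound is attained.
\end{Thm}

We do not prove Conjecture \ref{conj} in general. For depth $p^aq^br^c$ with $a,b,c\ge 3$ we only obtain it under an additional hypothesis (Theorem \ref{extra}).

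Theorems \ref{main} and \ref{binary} are proved by induction, adjoining a well-chosen gap to $S$ at each step (Section \ref{secrem}). The difficulty in Theorem \ref{main} is to find such a gap. In Section \ref{secsaddle} we show that, if there is none, then $\mathrm P_S$ has a factor of a special kind, and that each factor of this kind forces another one. For $c\le 2$ there is not enough room for this to go on.

Throughout, $\ell$ denotes a prime and $\nu_\ell(n)$ the exponent of $\ell$ in $n$. We often use without comment that the divisors of a gap are gaps.

\section{Tools}
\subsection{Cyclotomic polynomials and cyclotomic exponents}
For $g\ge 1$ we have
\begin{equation}\label{phipq}
\Phi_{pq}(x^g)=\frac{(1-x^g)(1-x^{gpq})}{(1-x^{gp})(1-x^{gq})}=\prod_{n\mid gpq,\ n\nmid gp,\ n\nmid gq}\Phi_n(x).
\end{equation}
Recall also that $\Phi_n(x^g)=\Phi_{gn}(x)$ if every prime factor of $g$ divides $n$. For coprime $m,n$ we have $\mathrm P_{\langle m,n\rangle}(x)=(1-x)(1-x^{mn})/((1-x^m)(1-x^n))$, and so
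\begin{equation}\label{split}
\mathrm P_{\langle mm',n\rangle}(x)=\mathrm P_{\langle m,n\rangle}(x)\,\mathrm P_{\langle m',n\rangle}(x^m)\qquad\text{if }\gcd(mm',n)=1.
\end{equation}

Let $S\ne\mathbb N$ be cyclotomic. There are unique integers $\varepsilon(n)$, vanishing unless $n$ divides the depth, such that
$$\mathrm H_S(x)=\prod_{n\ge 1}(1-x^n)^{\varepsilon(n)}.$$
For $n\ge 2$ these are the \emph{cyclotomic exponents} of \cite[Section 6]{CGM}. We define $f(t)$ by the first of the following formulas, the second being its M\"obius inverse:
\begin{equation}\label{mob}
f(t)=\sum_{k\ge 1}\varepsilon(kt),\qquad \varepsilon(n)=\sum_{k\ge 1}\mu(k)f(kn).
\end{equation}
The facts in the next lemma are known, see \cite[Section 4]{CGM} and \cite[Theorem 1.1]{CGHM}.

\begin{Lem}\label{basic}
Let $S\ne\mathbb N$ be cyclotomic.
\begin{enumerate}[a)]
\item We have $f(1)=-1$. For $t>1$, $f(t)$ is the multiplicity of $\Phi_t$ in $\mathrm P_S$.
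\item If $t>1$ is a prime power, then $f(t)=0$.
\item If $n$ is a gap, then $\varepsilon(n)=0$.
\end{enumerate}
\end{Lem}
\begin{proof}
The number $f(t)$ is the order of $\mathrm H_S$ at a primitive $t$-th root of unity. Since $\mathrm P_S(1)=1$ and $\Phi_{\ell^k}(1)=\ell$, parts a) and b) follow. If $n$ were the least gap with $\varepsilon(n)\ne 0$, then $x^n$ would have coefficient $-\varepsilon(n)\neq 0$ in $\mathrm H_S$, which is absurd.
\end{proof}

\subsection{Residue classes}
Let $S$ be any numerical semigroup and let $g\ge 1$. For a residue class $C\subseteq\mathbb Z$ modulo $g$ put
$$w_C=\min(S\cap C),\qquad X_C=\{k\in\mathbb N\colon w_C+kg\in S\},\qquad \mathrm P_C(x)=(1-x)\sum_{k\in X_C}x^k.$$
Then $0\in X_C$, and $X_C+n\subseteq X_C$ whenever $gn\in S$. The polynomial $\mathrm P_C$ is monic of degree $1+\max(\mathbb Z\setminus X_C)$, and
\begin{equation}\label{classes}
(1-x^g)\mathrm H_S(x)=\sum_C x^{w_C}\mathrm P_C(x^g).
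\end{equation}
The degree comparison in part c) below is the one used in \cite[Section 3]{BHM} for $g=1$.

\begin{Lem}\label{fibre}
Let $Q\ne 1$ be a product of polynomials $\Phi_n$ with $n>1$.
\begin{enumerate}[a)]
\item $Q(x^g)$ divides $\mathrm P_S$ if and only if $Q$ divides $\mathrm P_C$ for every class $C$ modulo $g$.
\item If $Q(x^g)$ divides $\mathrm P_S$, then $g$ is a gap.
\item If $gp,gq\in S$, then $\deg \mathrm P_C\le (p-1)(q-1)$. If moreover $\Phi_{pq}\mid \mathrm P_C$, then $X_C=\langle p,q\rangle$.
\end{enumerate}
\end{Lem}
\begin{proof}~\\
a) As $Q(x^g)$ is coprime to $1-x^g$, it divides $\mathrm P_S$ if and only if it divides the polynomial \eqref{classes}. Now use that $\mathbb Q[x]$ is free over $\mathbb Q[x^g]$ with basis $1,x,\ldots,x^{g-1}$, and that $Q(0)\ne 0$.\\
b) If $g\in S$, then $\mathrm P_C=1$ for all $C$.\\
c) We have $\langle p,q\rangle\subseteq X_C$, which gives the bound. If $\Phi_{pq}\mid\mathrm P_C$, it follows that $\mathrm P_C=\Phi_{pq}=\mathrm P_{\langle p,q\rangle}$.
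\end{proof}

\subsection{Difference operators}
For nonzero $n\in S$ and $z\in\mathbb Z$ put
$$h_n(z)=\max\{k\in\mathbb Z\colon z-kn\in S\}.$$
Thus $z-kn\in S$ if and only if $k\le h_n(z)$. Clearly $h_n(z+n)=h_n(z)+1$, $h_n(z+s)\ge h_n(z)$ for $s\in S$, and $h_{mn}=\lfloor h_n/m\rfloor$. For a function $h$ on $\mathbb Z$ write $\Delta_uh(z)=h(z)-h(z-u)$. The function $\Delta_uh_n$ has period $n$, and
\begin{equation}\label{zeroone}
\Delta_uh_n\text{ takes only the values $0$ and $1$ if }u\in S\text{ and }u\mid n.
\end{equation}
For large $z$, exactly $h_n(z)+1$ elements of $S$ are at most $z$ and congruent to $z$ modulo $n$. Hence, for $u\ge 1$,
\begin{equation}\label{congr}
\sum_{z=0}^{n-1}\Delta_uh_n(z)\,x^z\equiv(1-x^u)\mathrm H_S(x)\pmod{x^n-1}.
\end{equation}
This yields a version of the ``cuboid'' criteria for cyclotomic divisibility that are used in the theory of integer tilings, see {\L}aba and Londner \cite[Section 5]{LL}.

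\begin{Lem}\label{cuboid}
Let $n\in S$ and $u_1,\ldots,u_m$ be positive multiples of $g$, with $m\ge 2$, and let $C$ be a class modulo $g$. Then $\Delta_{u_1}\cdots\Delta_{u_m}h_n$ vanishes on $C$ if and only if $\mathrm P_C(\zeta)=0$ for every $\zeta$ such that $\zeta^{n/g}=1$ and $\zeta^{u_i/g}\ne 1$ for all $i$.
\end{Lem}
\begin{proof}
Multiply \eqref{congr}, with $u=u_1$, by $\prod_{i\ge 2}(1-x^{u_i})$ and keep the terms whose exponent lies in $C$. We find that the function vanishes on $C$ if and only if $x^{n/g}-1$ divides $\mathrm P_C(x)(1-x)^{-1}\prod_i(1-x^{u_i/g})$. As $m\ge 2$, this polynomial vanishes automatically at every $\zeta$ with $\zeta^{u_i/g}=1$ for some $i$, including $\zeta=1$.
\end{proof}

For $g=1$ we have $C=\mathbb Z$ and $\mathrm P_C=\mathrm P_S$.

\section{Removable gaps}\label{secrem}
\begin{Def}
A gap $g$ of $S$ is \emph{removable} if there are distinct primes $p,q$ such that $gp,gq\in S$ and $\Phi_{pq}(x^g)$ divides $\mathrm P_S(x)$.
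\end{Def}

Replacing two generators by their greatest common divisor is a familiar step in the study of complete intersections, see \cite{Delorme,BGS}, and semigroup rings that are free over a smaller semigroup ring are studied in \cite{HK}. The point of the next result is that a single factor of $\mathrm P_S$ guarantees this freeness.

\begin{Prop}\label{remove}
Let $g$ be a removable gap of $S$, with associated primes $p,q$, and put $S'=S+g\mathbb N$. Then $\mathrm P_S(x)=\Phi_{pq}(x^g)\mathrm P_{S'}(x)$. If $S'$ is a complete intersection, then so is $S$.
\end{Prop}
\begin{proof}
By Lemma \ref{fibre} we have $X_C=\langle p,q\rangle$ for every class $C$ modulo $g$. Hence
$$S=\bigsqcup_C\,\bigl(w_C+g\langle p,q\rangle\bigr),\qquad S'=\bigsqcup_C\,(w_C+g\mathbb N),$$
and the first assertion follows.

A numerical semigroup is a complete intersection if and only if its semigroup ring is one \cite{Herzog}, and the latter property does not depend on the presentation of the ring \cite[Section 2.3]{BH}. Consider the graded subrings $R=\mathbb Q[S]$, $R'=\mathbb Q[S']$ and $B=\mathbb Q[x^{gp},x^{gq}]$ of $\mathbb Q[x]$, and let $\mathfrak m$ be the ideal $(x^{gp},x^{gq})$ of $B$. The monomials $x^{w_C}$ form a basis of $R$ over $B$ and of $R'$ over $\mathbb Q[x^g]$. So the inclusion $R\subset R'$ induces an isomorphism $R/\mathfrak mR\cong R'/x^gR'$.

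Suppose that $S'$ is a complete intersection of embedding dimension $e$. Then $R/\mathfrak mR\cong\mathbb Q[y_1,\ldots,y_e]/J$, where $J$ is generated by $e$ homogeneous elements. Lift the images of the $y_i$ to homogeneous elements of $R$ (possibly zero). By the graded Nakayama lemma the resulting map $B[y_1,\ldots,y_e]\to R$ is onto. Let $I$ be its kernel. Since $R$ is free over $B$, we have $I/\mathfrak mI\cong J$, and so $I$ is generated by $e$ homogeneous elements, again by Nakayama's lemma. As $B$ has two generators and one relation, the one-dimensional ring $R$ has a presentation with $e+2$ generators and $e+1$ relations. It is therefore a complete intersection.
\end{proof}

\begin{Example}
For $S=\langle 6,9,11\rangle$ we have $\mathrm P_S=\Phi_{18}\Phi_{33}$. As $\Phi_{18}(x)=\Phi_6(x^3)$, the gap $3$ is removable, and $S'=\langle 3,11\rangle$.
\end{Example}

\begin{proof}[Proof of Theorem \ref{binary}]
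``$\Rightarrow$''. By Delorme's theorem \cite{Delorme}, a complete intersection $S\ne\mathbb N$ is a gluing $a_1S_1+a_2S_2$ of complete intersections of smaller embedding dimension, with $a_1,a_2$ coprime. Then $\mathrm P_S(x)=\mathrm P_{\langle a_1,a_2\rangle}(x)\mathrm P_{S_1}(x^{a_1})\mathrm P_{S_2}(x^{a_2})$, see \cite[Section 5]{CGM}. The first factor has the required form by repeated use of \eqref{split}, and the other two by induction.

``$\Leftarrow$''. We use induction on $m$. If $m=0$, then $S=\mathbb N$. Let $m\ge 1$, so that $1\notin S$, and let $\mathbf 1_S$ be the indicator function of $S$. By Lemma \ref{basic} and \eqref{phipq},
$$-1=\sum_{n\ge 1}\varepsilon(n)\mathbf 1_S(n)=\sum_{i=1}^m\bigl(\mathbf 1_S(g_i)-\mathbf 1_S(g_ip_i)-\mathbf 1_S(g_iq_i)+\mathbf 1_S(g_ip_iq_i)\bigr).$$
Some term on the right is negative, which forces $g_i\notin S$ and $g_ip_i,g_iq_i\in S$. Thus $g_i$ is removable, and we conclude by Proposition \ref{remove} and the induction hypothesis.

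The last assertion follows from Lemma \ref{basic} b) and $\Phi_{p^{i+1}q^{j+1}}(x)=\Phi_{pq}(x^{p^iq^j})$.
\end{proof}

\section{Depths with two prime factors}
\begin{proof}[Proof of Theorem \ref{two}]
We first prove \eqref{young} for every Young diagram, by induction on $\#\Lambda$. It is clear for $\Lambda=\emptyset$. Otherwise let $b$ be minimal with $(0,b)\notin\Lambda$, and let $\Lambda'=\{(i,j)\in\mathbb N^2\colon (i+1,j)\in\Lambda\}$. Then $S_\Lambda=pS_{\Lambda'}+q^b\mathbb N$ and $q^b\in S_{\Lambda'}$. So each element of $S_\Lambda$ is uniquely of the form $ps+kq^b$ with $s\in S_{\Lambda'}$ and $0\le k<p$. It follows that
$$\mathrm P_{S_\Lambda}(x)=\mathrm P_{S_{\Lambda'}}(x^p)\,\mathrm P_{\langle p,q^b\rangle}(x)=\prod_{(i,j)\in\Lambda'}\Phi_{p^{i+2}q^{j+1}}(x)\prod_{j=0}^{b-1}\Phi_{pq^{j+1}}(x),$$
which is \eqref{young}. This formula shows that $S_\Lambda$ is cyclotomic of the stated depth and that it determines $\Lambda$.

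Conversely, let $S$ be cyclotomic of depth $p^aq^b$, and let $\Lambda$ be the Young diagram $\{(i,j)\colon p^iq^j\notin S\}$. If $(i,j)\notin\Lambda$, then $f(p^{i+1}q^{j+1})=0$ by Lemma \ref{fibre} b). If $(i,j)\in\Lambda$, then Lemma \ref{basic} and inclusion--exclusion give
$$0=\sum_{n\mid p^iq^j}\varepsilon(n)=f(1)-f(p^{i+1})-f(q^{j+1})+f(p^{i+1}q^{j+1})=-1+f(p^{i+1}q^{j+1}).$$
Hence $\mathrm P_S=\mathrm P_{S_\Lambda}$ and $S=S_\Lambda$. Finally, deleting the points on the two axes identifies our diagrams with those contained in an $(a-1)\times(b-1)$ rectangle, and there are $\binom{a+b-2}{a-1}$ of these.
\end{proof}

\begin{Example}\label{binomial}
The diagram $\{(i,j)\colon i+j<n\}$ gives the binomial semigroup $\langle p^n,p^{n-1}q,\ldots,q^n\rangle$. It has depth $p^nq^n$ and embedding dimension $n+1$, and its polynomial has $\binom{n+1}{2}$ irreducible factors.
\end{Example}

\section{Depths with three prime factors}\label{secthree}
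From now on we fix $p,q,r$, we put $M=\{p^iq^jr^k\colon i,j,k\in\mathbb N\}$, and we let $S\ne\mathbb N$ be a cyclotomic numerical semigroup whose depth lies in $M$. Then $\varepsilon$ and $f$ vanish outside $M$. No bound on the exponents is assumed before Section \ref{secproof}, so until then all statements remain valid when $p,q,r$ are permuted.

For $v=p^iq^jr^k$ put
$$f_{pq}(v)=f(p^{i+1}q^{j+1}),\qquad f_{pr}(v)=f(p^{i+1}r^{k+1}),\qquad f_{qr}(v)=f(q^{j+1}r^{k+1}).$$
These numbers are nonnegative. An element of $M$ divides $v$ if and only if it is divisible by none of $p^{i+1},q^{j+1},r^{k+1}$. By inclusion--exclusion and Lemma \ref{basic} we thus obtain
\begin{equation}\label{key}
f(vpqr)+\sum_{n\mid v}\varepsilon(n)=f_{pq}(v)+f_{pr}(v)+f_{qr}(v)-1.
\end{equation}
The sum on the left is zero if $v$ is a gap.

\begin{Lem}\label{last}
Let $g\in M$ and suppose that $f(gpqr)>0$.
\begin{enumerate}[a)]
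\item The number $g$ is a gap.
\item If $gr\in S$, then $gp$ and $gq$ are gaps, each of $\Phi_{qr}(x^{gp})$ and $\Phi_{pr}(x^{gq})$ divides $\mathrm P_S$, and we have $f(gpqr)=1$ and $f_{pq}(g)=0$.
\end{enumerate}
\end{Lem}
\begin{proof}
Since $\Phi_{gpqr}(x)=\Phi_{pqr}(x^g)$, Lemma \ref{fibre} gives a), and shows that $\Phi_{pqr}^{f(gpqr)}$ divides $\mathrm P_C$ for every class $C$ modulo $g$.

Let $gr\in S$. Then $X_C+r\subseteq X_C$, so $\Phi_r(x)\mathrm P_C(x)=\sum_{j=0}^{r-1}x^{k_j}$, where $k_j$ is the least element of $X_C$ congruent to $j$ modulo $r$. Note that $k_0=0$. If $\xi$ and $\eta$ are roots of unity of orders $r$ and $pq$, then $\sum_j\eta^{k_j}\xi^j=0$. As $\Phi_r$ is irreducible over $\mathbb Q(\eta)$, the numbers $\eta^{k_j}$ are all equal, so $pq\mid k_j$ for all $j$. Thus $\Phi_r(x)\mathrm P_C(x)=V(x^{pq})$, with $V\in\mathbb Z[x]$, $V(1)=r$ and $V(\xi^{pq})=0$. Write $V=\Phi_rV_1$. Then $V_1(1)=1$, so $\Phi_r\nmid V_1$, and
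$$\mathrm P_C(x)=\mathrm P_{\langle pq,r\rangle}(x)\,V_1(x^{pq}).$$
This polynomial has a simple zero at $\xi\eta$, so $f(gpqr)=1$. Its degree is at least $(pq-1)(r-1)$, so $gp,gq\notin S$ by Lemma \ref{fibre} c). By \eqref{split} it is divisible by $\Phi_{qr}(x^p)$ and by $\Phi_{pr}(x^q)$, so Lemma \ref{fibre} a) yields the two divisors of $\mathrm P_S$. By \eqref{phipq} these give $f_{qr}(g)\ge 1$ and $f_{pr}(g)\ge 1$. Now \eqref{key} with $v=g$ forces $f_{pq}(g)=0$.
\end{proof}

\begin{cor}\label{square}
If $u\in S\cap M$ and $f(upq)>0$, then $f(upq)=1$, $f(up)\ge 1$, $f(uq)\ge 1$ and $f_{pq}(u)=0$.
\end{cor}
\begin{proof}
If $r\nmid u$, then $\Phi_{upq}(x)=\Phi_{pq}(x^u)$, contrary to Lemma \ref{fibre} b). So we may apply Lemma \ref{last} b) with $g=u/r$, and then \eqref{phipq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{height}]
Suppose that $f(p^{i+1}q^{j+1})>0$. By Lemma \ref{fibre} b), $p^iq^j$ is a gap. Let $g$ be the largest gap of the form $p^iq^jr^k$. Then $gr\in S$ and $f_{pq}(g)>0$, so $f(gpqr)=0$ by Lemma \ref{last} b). Now \eqref{key} gives $f(p^{i+1}q^{j+1})=f_{pq}(g)=1$. By symmetry, $f_{pq}$, $f_{pr}$ and $f_{qr}$ never exceed $1$. If $f(vpqr)>0$, then $v$ is a gap, and \eqref{key} gives $f(vpqr)\le 2$.

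The bound is attained by the gluing $\langle pq,pr,qr\rangle=r\langle p,q\rangle+pq\mathbb N$, whose polynomial is $\mathrm P_{\langle pq,r\rangle}(x)\Phi_{pq}(x^r)=\Phi_{pq}\Phi_{pr}\Phi_{qr}\Phi_{pqr}^2$.
\end{proof}

\section{Semigroups without removable gaps}\label{secsaddle}
We keep the assumptions of Section \ref{secthree}, and in this section we suppose in addition that \emph{$S$ has no removable gap}.

\subsection{Saddles and their arms}
\begin{Def}
A \emph{saddle} is an integer $d\in M$ with $f(d)>0$ that has distinct prime factors $\ell,\ell'$ such that $d/\ell\in S$, $d/\ell'\in S$ and $d/(\ell\ell')\notin S$.
\end{Def}

\begin{Lem}\label{shape}
If $d$ is a saddle, then $pqr\mid d$, and $d/(pq)$, $d/(pr)$ and $d/(qr)$ are all gaps.
\end{Lem}
\begin{proof}
Say $d/p,d/q\in S$ and $d/(pq)\notin S$. If $r\nmid d$, then $\Phi_d(x)=\Phi_{pq}(x^{d/(pq)})$ and $d/(pq)$ is removable. So $d=gpqr$ with $g\in M$. If $gp$ or $gq$ were in $S$, then Lemma \ref{last} b), with the primes permuted, would give $\Phi_{pq}(x^{gr})\mid\mathrm P_S$, and again $gr=d/(pq)$ would be removable.
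\end{proof}

Consequently, the set of proper divisors of a saddle $d$ that lie in $S$ is the disjoint union of the three \emph{arms}
$$A_\ell(d)=S\cap\{d/\ell,d/\ell^2,\ldots\},\qquad \ell\in\{p,q,r\}.$$
At least two of these are nonempty. If all three are, we say that $d$ is a \emph{triple} saddle.

\begin{Lem}\label{triple}
Let $d$ be a triple saddle.
\begin{enumerate}[a)]
\item We have $f(d)=1$.
\item If $u\in A_r(d)$, then $f(ur)>0$.
\end{enumerate}
\end{Lem}
\begin{proof}
Write $d=gpqr$, $h=h_d$ and $D_\ell=\Delta_{d/\ell}$. Since $\Phi_d\mid\mathrm P_S$, Lemma \ref{cuboid} gives $D_pD_qD_rh=0$.

Let $C=z_0+g\mathbb Z$. Modulo $d$, each element of $C$ is uniquely of the form $z_0+id/p+jd/q+kd/r$, with $i,j,k$ taken modulo $p,q,r$, respectively. By \eqref{zeroone} the function $D_rh$ takes values in $\{0,1\}$, and for fixed $i,j$ its sum over $k$ equals $1$. So on $C$ it is the indicator function of a graph $k=\kappa(i,j)$. The equation $D_pD_qD_rh=0$ says that the indicator function of each level set of $\kappa$ has the form $\alpha(i)+\beta(j)$. Such a sum takes at least three values unless $\alpha$ or $\beta$ is constant. Hence each level set is a union of rows or a union of columns (this dichotomy goes back to de Bruijn \cite{dB}). Every row meets every column and the level sets are disjoint, so $\kappa$ is independent of $i$ or independent of $j$. That is, $D_pD_rh$ or $D_qD_rh$ vanishes on $C$. By symmetry,
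\begin{equation}\label{atmostone}
\text{on each class modulo $g$, at least two of }D_pD_qh,\ D_pD_rh,\ D_qD_rh\text{ vanish.}
\end{equation}

\noindent a) The gap $gr$ is not removable, so by \eqref{phipq} and Lemma \ref{cuboid} there is a class $C$ on which $D_pD_qh$ does not vanish. By \eqref{atmostone}, $\kappa$ is constant for this class, so the support of $D_rh$ in $C$ lies in a single class modulo $gr$. The polynomial $(1-x^{d/r})\mathrm H_S(x)$ has nonnegative coefficients, so by \eqref{congr} those of its exponents that belong to $C$ are congruent modulo $gr$. One of them is $w_C$, and hence
$$\frac{1-x^{pq}}{1-x}\,\mathrm P_C(x)=V(x^r)$$
for some polynomial $V$. Suppose that $f(d)\ge 2$. Then $\Phi_{pqr}^2\mid\mathrm P_C$, so $\Phi_{pq}^2\mid V$. Therefore $\Phi_{pq}(x)^2$ divides $V(x^r)$, and so $\Phi_{pq}\mid \mathrm P_C$. Thus $\mathrm P_C$ vanishes at all roots of unity of orders $pq$ and $pqr$. By Lemma \ref{cuboid} this means that $D_pD_qh$ vanishes on $C$, a contradiction.

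\noindent b) Put $v=d/r$. From $h=\lfloor h_v/r\rfloor$ and $h_v(z+v)=h_v(z)+1$ we get $h_v(z)=\sum_{k=0}^{r-1}h(z+kv)$. As $D_pD_qh$ has period $v$, it follows that
\begin{equation}\label{hermite}
D_pD_qh_v=rD_pD_qh.
\end{equation}
Further, $D_rh(z)=1$ if and only if $r\mid h_v(z)$, so in the coordinates above we have $h_v\equiv k-\kappa(i,j)\pmod r$. Hence $D_ph_v\equiv 0\pmod r$ on every class on which $D_pD_rh$ vanishes, and likewise with $q$ in place of $p$.

By \eqref{zeroone}, the function $\theta=\Delta_uh_v$ takes values in $\{0,1\}$. We claim that $D_pD_q\theta$ vanishes on every class $C$ modulo $g$. If $D_pD_qh$ vanishes on both $C$ and $C-u$, this follows from \eqref{hermite}. Otherwise \eqref{atmostone} shows that on one of these two classes both $D_ph_v$ and $D_qh_v$ are divisible by $r$, while on the other at least one of them is, say $D_ph_v$. Then $D_p\theta=\Delta_uD_ph_v$ is divisible by $r$ on $C$. Since $|D_p\theta|\le 1$, it vanishes on $C$, and the claim follows.

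By \eqref{hermite} we now have $\Delta_uD_pD_qh=0$. The number $ur$ divides $d$ but none of $u$, $d/p$ and $d/q$. So $\Phi_{ur}\mid\mathrm P_S$ by Lemma \ref{cuboid}.
\end{proof}

\subsection{The axis of a saddle}
For $n\in M$ put
$$\phi_r(n)=f(n)-f(np)-f(nq)+f(npq),$$
and define $\phi_p$ and $\phi_q$ by symmetry. By \eqref{mob} we have
\begin{equation}\label{tele}
\varepsilon(n)=\phi_\ell(n)-\phi_\ell(n\ell)\qquad\text{for }\ell\in\{p,q,r\}.
\end{equation}

\begin{Lem}\label{axis}
Let $d$ be a triple saddle and put $u_\ell=\min A_\ell(d)$. Then $\phi_\ell(u_\ell)\ge 1$ for some $\ell\in\{p,q,r\}$.
\end{Lem}
\begin{proof}
Write $d=gpqr$, so that $gpq,gpr,gqr\in S$. By Lemma \ref{last} a), $f$ vanishes at $dpq$, $dpr$, $dqr$ and $dpqr$. By Lemma \ref{last} b), applied to $gp$ in place of $g$, it vanishes at $dp$, and similarly at $dq$ and $dr$. Hence $\varepsilon(d)=\phi_\ell(d)=f(d)=1$. By \eqref{tele}, the sum of $\varepsilon$ over $A_\ell(d)$ is $\phi_\ell(u_\ell)-1$. So \eqref{key} with $v=d$ gives
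$$1+\sum_\ell\bigl(\phi_\ell(u_\ell)-1\bigr)\ge -1,$$
that is, $\phi_p(u_p)+\phi_q(u_q)+\phi_r(u_r)\ge 1$.
\end{proof}

\begin{Def}
The \emph{axis} of a triple saddle is a prime $\ell$ as in Lemma \ref{axis}, chosen once and for all. The axis of any other saddle $d$ is the prime $\ell\in\{p,q,r\}$ with $A_\ell(d)=\emptyset$. In both cases we call $A_\ell(d)$ the \emph{axial arm} of the saddle $d$, and we put $d^*=d\ell/(pqr)$.
\end{Def}

\begin{Lem}\label{pay}
An element $u\in S\cap M$ lies in the axial arm of at most $f(u)$ saddles.
\end{Lem}
\begin{proof}
Let $N$ be the number of such saddles, all of which are triple. No two of them have the same axis. Indeed, if $u\in A_r(d)\cap A_r(d')$ with $d<d'$, then $d'/d$ is a power of $r$, and $d/p\in S$ is a proper divisor of $d'$ lying in none of its arms. Thus $N\le 3$.

Suppose that $N\ge 1$, say $u$ lies in the axial arm $A_r(d)$. If $u$ is not the least element of this arm, then $f(u)\ge 1$ by Lemma \ref{triple} b). If it is, then $\phi_r(u)\ge 1$, and so, by Corollary \ref{square},
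\begin{equation}\label{bottom}
f(u)\ge 1+f(up)+f(uq)-f(upq)\ge 1+f(up).
\end{equation}
This shows that $f$ is positive on every axial arm, and settles the case $N=1$.

Suppose that $N\ge 2$, say $u$ also lies in the axial arm $A_p(d')$. By Lemma \ref{shape}, applied to $d$ and $d'$, none of $u/p,u/q,u/r$ lies in $S$. So $u$ has no proper divisor in $S$, and it is the least element of every arm containing it. The number $up$ equals $d'$ or lies in $A_p(d')$, so $f(up)\ge 1$. Now \eqref{bottom} gives $f(u)\ge 2$.

It remains to exclude $N=3$. In that case $f(uq)\ge 1$ as well. Since $f(u)\le 2$ by Theorem \ref{height}, the first inequality in \eqref{bottom} forces $f(upq)>0$. By symmetry $f(upr)>0$ and $f(uqr)>0$. By Corollary \ref{square} these three values equal $1$, and $f_{pq}(u)=f_{pr}(u)=f_{qr}(u)=0$. Also $f(upqr)=0$, as $u\in S$. Hence \eqref{key} gives $\varepsilon(u)=-1$. On the other hand, by \eqref{tele} and Theorem \ref{height},
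$$\varepsilon(u)=\phi_r(u)-\bigl(f(ur)-2\bigr)\ge 1,$$
a contradiction.
\end{proof}

\subsection{Every saddle forces another one}
For $t,n\in M$ with $t\mid n$ put
$$\chi_t(n)=\sum_{m\mid n,\ m\in S\cap t\mathbb N}\mu(n/m).$$
Since $\varepsilon$ vanishes on the gaps, \eqref{mob} yields
\begin{equation}\label{count}
f(t)=\sum_{n\in M,\ t\mid n}f(n)\chi_t(n).
\end{equation}

\begin{Lem}\label{chi}
Let $t,n\in M$ with $t\mid n$, and let $k$ be the number of primes $\ell$ with $n/\ell\in S\cap t\mathbb N$. If $n$ is a saddle, then $\chi_t(n)=1-k$. Otherwise $f(n)\chi_t(n)\ge 0$.
\end{Lem}
\begin{proof}
The first assertion follows from Lemma \ref{shape}. Let $n$ not be a saddle. If $n\notin S$, then $\chi_t(n)=0$, so we may assume that $n\in S$ and $f(n)>0$. If $n/\ell$ and $n/\ell'$ lie in $S\cap t\mathbb N$, with $\ell\ne\ell'$, then so does $n/(\ell\ell')$. Hence $\chi_t(n)$ equals $1$ if $k=0$, equals $0$ if $k\in\{1,2\}$, and equals $0$ or $1$ if $k=3$.
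\end{proof}

\begin{Prop}\label{next}$~$
\begin{enumerate}[a)]
\item There exists a saddle.
\item Let $d$ be a saddle with axis $r$. Then there is an integer $t=d/r^s$, with $s\ge 1$, such that $f(t)=0$. For any such $t$ there is a saddle $d_1$ with $t\mid d_1^*$ and $\nu_r(d_1)<\nu_r(d)$.
\end{enumerate}
\end{Prop}
\begin{proof}~\\
a) Take $t=1$ in \eqref{count} and use $f(1)=-1$ and Lemma \ref{chi}.\\
b) The number $d^*=d/(pq)$ is a gap with $d^*p,d^*q\in S$, and it is not removable. By \eqref{phipq}, $\Phi_{pq}(x^{d^*})$ is the product of the $\Phi_{d/r^s}$ with $0\le s\le\nu_r(d)$. Since $f(d)>0$, the existence of $t$ follows.

Suppose that $t\nmid n^*$ for every saddle $n$. We will show that the right-hand side of \eqref{count} is positive. Let $n$ be a saddle divisible by $t$, let $\ell$ be its axis, and let $\ell',\ell''$ be the other two primes. As $n^*=\gcd(n/\ell',n/\ell'')$, at most one of $n/\ell'$ and $n/\ell''$ is a multiple of $t$. Let $\mathcal C$ be the set of those $n$ for which $n/\ell\in S\cap t\mathbb N$; they are all triple. By Lemmas \ref{chi} and \ref{triple} a), each element of $\mathcal C$ contributes at least $-1$ to \eqref{count}, and all other terms are nonnegative.

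For $n\in\mathcal C$, let $u(n)$ be the least multiple of $t$ in the axial arm of $n$. Then $u(n)/\ell'$ and $u(n)/\ell''$ are gaps by Lemma \ref{shape}, and $u(n)/\ell\notin S\cap t\mathbb N$. So $u(n)$ is not a saddle, and $\chi_t(u(n))=1$. By Lemma \ref{pay}, the distinct numbers $u(n)$ together contribute at least $\#\mathcal C$ to \eqref{count}.

These estimates add up to $0$, and the one for $n=d$ can be improved. Indeed, $t$ divides $d/r$ but neither $d/p$ nor $d/q$. If $d$ is triple, then $d\in\mathcal C$ and $\chi_t(d)=0$. If not, then $d\notin\mathcal C$ and $\chi_t(d)=1$. In either case \eqref{count} gives $f(t)\ge 1$, a contradiction. Hence $t\mid d_1^*$ for some saddle $d_1$.

Suppose that $\nu_r(d_1)\ge\nu_r(d)$. Since $t\mid d_1$, we then have $d\mid d_1$. Both $d/p$ and $d/q$ lie in $S$, hence in arms of $d_1$. So $d_1/d$ is a power of $p$ and also a power of $q$, that is, $d_1=d$. This is impossible, as $t\nmid d^*$.
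\end{proof}

\begin{cor}\label{allaxes}
Each of $p$, $q$ and $r$ is the axis of some saddle.
\end{cor}
\begin{proof}
Let $d$ be a saddle with $\nu_r(d)$ maximal, and suppose that no saddle has axis $r$. Apply Proposition \ref{next} b) with the axis of $d$ in place of $r$. The resulting $t$ and $d_1$ satisfy $\nu_r(d)=\nu_r(t)\le\nu_r(d_1^*)=\nu_r(d_1)-1$, contrary to the choice of $d$. The same argument applies to $p$ and $q$.
\end{proof}

\section{Conjecture \ref{conj} holds for depths dividing $p^aq^br^2$}\label{secproof}
\begin{proof}[Proof of Theorem \ref{main}]
Let $S$ be a counterexample with as few gaps as possible; clearly $S\ne\mathbb N$. If $S$ had a removable gap, then by Proposition \ref{remove} the semigroup $S'$ would be a counterexample with fewer gaps, as $\mathrm P_{S'}$ divides $\mathrm P_S$. So the results of Section \ref{secsaddle} apply.

By Corollary \ref{allaxes} there are saddles with axis $r$. Let $d$ be one with $\nu_r(d)$ minimal, and take $t$ and $d_1$ as in Proposition \ref{next} b). Saddles are multiples of $pqr$ that divide the depth, so
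$$1\le\nu_r(d_1)<\nu_r(d)\le 2.$$
Hence $\nu_r(d_1)=1$ and $\nu_r(d)=2$. By the choice of $d$, the axis of $d_1$ is not $r$. Therefore $r\nmid d_1^*$, and so $r\nmid t$. This means that $t=d/r^2$, and so $f_{pq}(d^*)=f(t)=0$.

Now consider \eqref{key} for the gap $v=d^*$. Since $r^2\mid v$, the numbers $f(vpqr)$, $f_{pr}(v)$ and $f_{qr}(v)$ are values of $f$ at multiples of $r^3$, and so they vanish. Thus \eqref{key} reads $0=-1$, which is absurd.
\end{proof}

The same argument covers some semigroups for which all three exponents are large.

\begin{Thm}\label{extra}
Let $S$ be cyclotomic of depth $p^aq^br^c$, with $a,b,c$ arbitrary, and let $\mathcal T$ be the set of multiples $d$ of $pqr$ such that $\Phi_d\mid\mathrm P_S$. If $\#\mathcal T\le 2$, or if $\nu_r$ is constant on $\mathcal T$, then $S$ is a complete intersection.
\end{Thm}
\begin{proof}
Each hypothesis passes from $S$ to the semigroup $S'$ of Proposition \ref{remove}, so a counterexample with as few gaps as possible has no removable gap. All of its saddles lie in $\mathcal T$. By Corollary \ref{allaxes} there are at least three of them, and one has axis $r$. By Proposition \ref{next} b), $\nu_r$ is then not constant on $\mathcal T$.
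\end{proof}

For large exponents we have not been able to rule out that the sequence of saddles produced by Proposition \ref{next} runs into a cycle involving all three axes. We therefore leave the following open.

\begin{Problem}
Remove the hypothesis $c\le 2$ from Theorem \ref{main}.
\end{Problem}

\end{document}
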